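\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amssymb,mathtools,enumitem,hyperref}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assA}{Assumption $\mathfrak A'$}
\newtheorem*{assC}{Assumption $\mathfrak C'$}
\setlist[enumerate,1]{label=\roman*),ref=\roman*)}
\newcommand*\D{\mathop{}\!\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ME}{\mathbb{E}}
\newcommand{\MP}{\mathbb{P}}
\newcommand{\MC}{\mathbb{C}}
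\newcommand{\LL}{\mathbb{L}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[The affine transform formula on its maximal domain]{The affine transform formula on its maximal domain for infinite-dimensional stochastic volatility models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a Hilbert space valued Ornstein--Uhlenbeck-type process whose covariance is an affine pure-jump process of positive Hilbert--Schmidt or trace class operators. Cox, Karbach and Khedher computed its Fourier--Laplace transform at the arguments for which the exponential is bounded. We prove the affine transform formula at every complex argument for which the expectation exists, and we characterise these arguments by the minimal solution of a Riccati equation. No moment condition is imposed on the large jumps, the drift of the covariance may be unbounded, and leverage is allowed.

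The Riccati equation has to be solved among unbounded quadratic forms. We show by example that the Hilbert--Schmidt valued solution can blow up while the exponential moment stays finite forever. For bounded drift, a bounded solution exists exactly when the minimal solution is finite on a non-meagre set of initial covariances.
\end{abstract}

\maketitle

\section{Introduction}
This article concerns stochastic volatility models $(Y_t,X_t)_{t\ge0}$ in which $X$ is an affine pure-jump process of positive operators on a Hilbert space $H$, and $Y$ is the $H$-valued mild solution of
\begin{equation}\label{eq:sde}
\D Y_t=(\mathcal AY_t+\Gamma X_t)\D t+\sigma(X_t)\D W_t+\rho\,\Delta X_t,\qquad (Y_0,X_0)=(y,x).
\end{equation}
Here $\mathcal A$ generates a strongly continuous semigroup $(S(t))_{t\ge0}$, $W$ is a cylindrical Brownian motion independent of $X$, and $\Gamma,\rho$ are bounded linear maps. Such equations describe forward curves in commodity and fixed-income markets.

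Extending the L\'evy driven model of \cite{BRS18}, Cox, Karbach and Khedher \cite{CKK22b} studied the case $\Gamma=\rho=0$, $\sigma(x)=x^{1/2}Q^{1/2}$, where $X$ is one of the processes on the cone $\cH^+$ of positive Hilbert--Schmidt operators constructed in \cite{CKK22a}. Their main result \cite[Theorem 3.3]{CKK22b} is a formula of the type
\begin{equation}\label{eq:intro}
\ME\big[\e^{\langle Y_T,u_1\rangle_H+\langle X_T,u_2\rangle}\big]=\e^{\Phi_T+\langle y,S^*(T)u_1\rangle_H+\psi_T(x)}
\end{equation}
for $u_1\in\I H$ and $-u_2\in\cH^+$, where $(\Phi,\psi)$ solves generalised Riccati equations. It rests on three hypotheses: admissible parameters with bounded drift and second moments (their Assumption $\mathfrak A$), c\`adl\`ag paths (Assumption $\mathfrak B$), and a commutativity-type condition (Assumption $\mathfrak C$). Karbach \cite{Kar23} has since shown that Assumption $\mathfrak B$ is redundant.

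Fourier pricing requires \eqref{eq:intro} for $\Re u_1\neq0$. In finite dimensions, Keller-Ressel and Mayerhofer \cite{KM15} proved that a real exponential moment is finite at an interior starting point if and only if the Riccati equations have a solution, and that the minimal solution then gives its value. They obtain complex moments when the real solution stays in the interior of the domain of the vector field. In infinite dimensions, the closest result we know is due to He, Karbach and Khedher \cite[Section 2.1]{HKK25}. They prove \eqref{eq:intro} for complex $u_1$ and $u_2=0$ under the \emph{sufficient} condition that the real equation has a continuously differentiable Hilbert--Schmidt valued solution. They also assume that the vector field has an open domain, and that the state-dependent jump measure is trace class valued and either vanishes or gives jumps of finite variation.

Our \emph{main contribution}, Theorem~\ref{thm:main}, settles the range of validity of \eqref{eq:intro}.
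\begin{enumerate}
\item For \emph{every} real $u=(u_1,u_2)$ and every initial value, \eqref{eq:intro} holds as an identity in $(0,\infty]$. Here $\psi$ is the minimal solution of the Riccati equation among closed, lower bounded quadratic forms. This solution exists for all times.
\item For complex $u$, \eqref{eq:intro} holds \emph{whenever its left-hand side exists}, boundary points included. Here $\psi$ is the unique solution dominated by the minimal solution for $\Re u$.
\end{enumerate}
This is new already for the parameters of \cite{CKK22b}, but we prove it for a larger class. We need no moments of the large jumps, the linear drift of $X$ may generate any positive $C_0$-semigroup, and $\Gamma,\rho$ are arbitrary. We also allow trace class valued $X$ with $\sigma(x)=x^{1/2}$, which is the way around Assumption $\mathfrak C$ proposed in \cite[Section 5]{CKK22b}. Leverage in the L\'evy driven case was studied in \cite{BS24}, and a drift given by the Lyapunov operator of the Laplacian in \cite{Kar24}.

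Since $\cH^+$ has empty interior, the criterion of \cite{KM15} does not carry over literally. In Section~\ref{sec:ex1} the Hilbert--Schmidt valued solution blows up before time $3$, although the moment is finite at all times for an injective initial covariance. Theorem~\ref{thm:bounded} shows that, for bounded drift, the criterion survives once ``an interior point'' is replaced by ``a non-meagre set''.

The proofs view the jumps of $X$ as a branching population. This is the cluster representation of Hawkes and Oakes \cite{HO74}, and the fixed point equation and multiplicative martingales attached to it are classical. Clusters have been used to bound exponential moments of Hawkes processes, see \cite{ER18,Leb25}; see also \cite{KK26} for Laplace functionals of scalar affine fields of Hawkes type. The estimate that takes us to the maximal domain is \eqref{eq:key}. It controls the complex equation by the real one without any Lipschitz property of the vector field.

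\subsection{Layout of the article}
Section~\ref{sec:model} constructs the model. Section~\ref{sec:affine} treats the Riccati equations and proves the main results, and Section~\ref{sec:examples} contains examples. The appendix shows that the processes of \cite{CKK22a,CKK22b} belong to our class.

\subsection{Notation}
Let $H$ be a real, separable, infinite-dimensional Hilbert space and let $p\in\{1,2\}$. We write $(\cE,\|\cdot\|)$ for the self-adjoint part of the Schatten class $\cL_p(H)$, $\cE^+$ for its positive cone, and $\Xi=\cE^+\setminus\{0\}$. Under $\langle x,u\rangle=\Tr(xu)$, the dual $\cE^*$ consists of the bounded self-adjoint operators if $p=1$. If $p=2$ then $\cE^*=\cE$, and we also write $\cH$ for this space. Pairings are extended complex \emph{bilinearly}, and a bar never denotes conjugation. We write $\pi(g)=\int g\D\pi$ for a measure $\pi$, and $kg(v)=\int g\D k(v,\cdot)$ for a kernel $k$. We use two standard facts.
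\begin{enumerate}[label=(E\arabic*)]
\item An additive, positively homogeneous map $q\colon\cE^+\to[0,\infty)$ is given by a positive element of $\cE^*$. Indeed, $\|x_n\|\le2^{-n}$ and $q(x_n)\ge n$ would force $q(\sum_nx_n)=\infty$. Likewise, positive linear operators on $\cE$ are bounded.
\item The norm is increasing on $\cE^+$, and increasing norm-bounded sequences in $\cE^+$ converge.
\end{enumerate}
An \emph{extended operator} is a map $q\colon\cE^+\to(-\infty,\infty]$ that is the pointwise limit of an increasing sequence in $\cE^*$. It is additive, positively homogeneous and lower semicontinuous. It is determined by $a\mapsto q(a\otimes a)$, a closed, lower bounded quadratic form on $H$ that need not be densely defined.

For a horizon $T$, let $\LL$ be the space of Borel functions on $[0,T]\times\cE^+$ of the form $g(s,x)=\langle x,u(s)\rangle$, with $u\colon[0,T]\to\cE^*$ bounded. It carries the norm $\sup_s\|u(s)\|_{\cE^*}$. Let $\LL^+$ be its nonnegative elements and $\LL_\MC$ its complexification. Passing from $u(s)$ to $|u(s)|$ shows that the modulus of any element of $\LL_\MC$ is majorised by an element of $\LL^+$.

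\section{The stochastic volatility model}\label{sec:model}
\subsection{The affine variance process}
The variance process has a constant drift $b_0$, a linear flow $P$, and jumps with intensity $m+M(X_{t-},\cdot)$.

\begin{assA}
The parameters $(b_0,P,m,M)$ satisfy:
\begin{enumerate}
\item $b_0\in\cE^+$, and $(P_t)_{t\ge0}$ is a $C_0$-semigroup on $\cE$ with $P_t\cE^+\subseteq\cE^+$;
\item $m$ and $M(x,\cdot)$, $x\in\cE^+$, are Borel measures on $\Xi$, and each of them integrates $1\wedge\|\xi\|^p$ and $\one_{\{\|\xi\|\le1\}}\langle\xi,u\rangle$ for all positive $u\in\cE^*$;
\item $x\mapsto M(x,\cdot)$ is additive and positively homogeneous.
\end{enumerate}
\end{assA}

By (E1), $x\mapsto\int g(\xi)M(x,\D\xi)$ belongs to $\cE^*$ for every Borel $g$ with $0\le g\le c(1\wedge\|\xi\|^p)$. Hence $M$ is a kernel, and it commutes with convergent sums and Bochner integrals in $\cE^+$. Moreover there are $I_m\in\cE^+$ and a positive $K\in\cL(\cE)$ such that, for $u\in\cE^*$,
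\[
\langle I_m,u\rangle=\int_{\|\xi\|\le1}\langle\xi,u\rangle\,m(\D\xi),\qquad
\langle Kx,u\rangle=\int_{\|\xi\|\le1}\langle\xi,u\rangle\,M(x,\D\xi).
\]
For $p=1$ these are Bochner integrals, and for $p=2$ they exist by (E1).

Fix $T\geq0$ and an initial value $x\in\cE^+$. A \emph{point} is a pair $v=(s,z)\in[0,T]\times\cE^+$. It is \emph{small} if $\|z\|\le1$ and \emph{large} otherwise. Define
\begin{align*}
k((s,z),\D r\D\xi)&=\one_{\{s<r\le T\}}\,M(P_{r-s}z,\D\xi)\D r,\\
\nu&=k((0,x),\cdot)+\int_0^Tk((s,b_0),\cdot)\D s+\D r\,m(\D\xi).
\end{align*}
We call $\nu$ and the measures $k(v,\cdot)$ \emph{root intensities}. Subscripts $0$ and $1$ denote the restrictions of $k$, or of a root intensity, to small and to large points.

For $g\in\LL$ we have $k_0g(s,z)=\int_s^Tg(r,KP_{r-s}z)\D r$. Therefore
\begin{equation}\label{eq:res}
\|k_0^n\|_{\cL(\LL)}\le (cT)^n/n!,\qquad\text{and}\qquad \cR:=\sum_{n\ge0}k_0^n\in\cL(\LL).
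\end{equation}
Also $k_11\in\LL^+$ and $k_0(\|\cdot\|^p)\in\LL^+$. In particular,
\begin{equation}\label{eq:trunc}
k(1\wedge g)\le k_0g+k_11\in\LL^+,\qquad g\in\LL^+.
\end{equation}
In the same way, for every root intensity $\pi$, the functional $\pi_0$ is bounded on $\LL$ and $\pi_1(1)+\pi_0(\|\cdot\|^p)<\infty$.

Given a root intensity $\pi$, let $N_1$ be a Poisson process with intensity $\pi$. Recursively, every point $v$ of $N_n$ independently produces a Poisson process of children with intensity $k(v,\cdot)$, and these children form $N_{n+1}$. Put $N=\sum_{n\ge1}N_n$. Let $\Omega_T$ be the event that $N$ has finitely many large points, and $O$ the event that it has none. We write $\MP_v,\ME_v$ when $\pi=k(v,\cdot)$.

\begin{lemma}\label{lem:sum}
Let $\pi$ be a root intensity and $g\in\LL^+$.
\begin{enumerate}
\item Almost surely $N_n(g)<\infty$ for all $n$, and $N(g)<\infty$ almost surely on $\Omega_T$.
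\item For every point $v$, $\ \MP_v(O^c)+\ME_v[g(v)+N(g);O]\le\cR(g+k_11)(v)$.
\item Let $\cV$ be a separable Hilbert space, and let $\Theta\colon[0,T]\to\cL(\cE,\cV)$ be bounded and strongly measurable. On $\Omega_T$ there is a $\cV$-valued random variable, written $\sum_{(s,\xi)\in N}\Theta(s)\xi$, whose inner product with each $e\in\cV$ almost surely equals $\sum_{(s,\xi)\in N}\langle\Theta(s)\xi,e\rangle_\cV$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:trunc}, the conditional mean of $N_{n+1}(1\wedge g)$ is at most $N_n(k_0g+k_11)$. Finiteness of $N_{n+1}(1\wedge g)$ implies that of $N_{n+1}(g)$. The first claim follows by induction, starting from $\pi(1\wedge g)<\infty$.

Let the \emph{skeleton} $N^0=\sum_nN_n^0$ consist of the small points of $N$ that have no large ancestor in $N$. Then $\ME N^0(g)=\pi_0(\cR g)<\infty$. Any other point of $N$ is either large or lies in the skeleton of the descendants of its nearest large ancestor $v$. Given the generations up to that of $v$, this skeleton has the law of $N^0$ under $\MP_v$. So on $\Omega_T$ the process $N$ consists of finitely many large points and finitely many skeletons, which proves i).

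On $O$ we have $N=N^0$. On $O^c$, either $v$ or a point of $N^0$ has a large child, and the expected number of such children is $\cR k_11(v)$. This proves ii).

For $p=1$ the series in iii) converges absolutely, since $\|x\|=\Tr x$ lies in $\LL^+$. For $p=2$ it suffices to treat one skeleton. For $g\in\LL$ put $\hat g=\cR g$. As $k_0\hat g=\hat g-g$, telescoping gives
\[
N^0(g)=\pi_0(\hat g)+\sum_{n\ge1}\Big(N_n^0(\hat g)-\ME\big[N_n^0(\hat g)\,\big|\,N_1^0,\dots,N_{n-1}^0\big]\Big).
\]
The summands are martingale differences with second moments $\ME N^0_n(\hat g^2)$. Thus $\ME[N^0(g)^2]=\pi_0(\hat g)^2+\ME N^0(\hat g^2)$.

If $g(s,z)=\langle\Theta(s)z,e\rangle_\cV$, then $\hat g(s,z)=\langle\hat\Theta(s)z,e\rangle_\cV$, where $\hat\Theta$ does not depend on $e$ and $\sup\|\hat\Theta\|\le\e^{cT}\sup\|\Theta\|$ by \eqref{eq:res}. Moreover
\[
\ME N^0(\|\cdot\|^2)=\pi_0(\|\cdot\|^2)+\pi_0\big(\cR k_0(\|\cdot\|^2)\big)<\infty .
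\]
Summing over $e$ in an orthonormal basis of $\cV$ yields the required random variable, together with the bound
\begin{equation}\label{eq:L2}
\ME\Big\|\sum_{(s,\xi)\in N^0}\Theta(s)\xi\Big\|_\cV^2\le c_\pi\sup_s\|\Theta(s)\|^2 .\qedhere
\end{equation}
\end{proof}

Now take $\pi=\nu$. Children are born after their parents, so the construction is consistent in $T$ and defines $N$ on the whole time axis. On $\Omega_t$ we set
\begin{equation}\label{eq:X}
X_t=P_tx+\int_0^tP_{t-s}b_0\D s+\sum_{(s,\xi)\in N,\ s\le t}P_{t-s}\xi .
\end{equation}
Off $\Omega_t$ we say that $X$ has exploded, and we send it to a cemetery state.

\begin{proposition}\label{prop:X}
For each $t$ the series \eqref{eq:X} converges in $\cE^+$ almost surely on $\Omega_t$, and $\int_0^T\|X_t\|\D t<\infty$ almost surely on $\Omega_T$. The process $X$ is a time-homogeneous Markov process.
\end{proposition}

\begin{proof}
For $p=1$ the first sentence follows from Lemma~\ref{lem:sum} i). For $p=2$ take $\Theta(s)=\one_{\{s\le t\}}P_{t-s}$. The partial sums over a skeleton increase and are bounded above by the random operator in \eqref{eq:L2}, so they converge by (E2). The bound \eqref{eq:L2} is uniform in $t\le T$, which gives the integrability.

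Condition on the points born up to time $t$, and work on $\Omega_t$. Consider the later points that belong to $N_1$ or whose parent was born by time $t$. By superposition they form a Poisson process, and by \eqref{eq:X} its intensity is
\[
\Big(m(\D\xi)+M\Big(P_{r-t}X_t+\int_t^rP_{r-s}b_0\D s,\D\xi\Big)\Big)\D r,\qquad r>t .
\]
This is the shift by $t$ of the root intensity $\nu$ with initial value $X_t$. These points start independent families, which contain all points born after $t$. The Markov property now follows from \eqref{eq:X} and the semigroup law.
\end{proof}

Recall that, for $p=2$, a set $(b,B,m,\mu)$ is \emph{admissible} in the sense of \cite{CKK22a,CKK22b} if the following holds. The measure $m$ satisfies Assumption $\mathfrak A'$ ii) and has a finite second moment, and $b-I_m\in\cH^+$. The measure $\mu$ on $\Xi$ is $\cH^+$-valued. With $M(x,\D\xi)=\|\xi\|^{-2}\langle x,\mu(\D\xi)\rangle$, the operator $B\in\cL(\cH)$ satisfies
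\begin{equation}\label{eq:adm}
\int_{\|\xi\|\le1}\langle\xi,u\rangle M(x,\D\xi)\le\langle Bx,u\rangle\quad\text{for }x,u\in\cH^+\text{ with }\langle x,u\rangle=0 .
\end{equation}

\begin{proposition}\label{prop:CKK}
If $(b,B,m,\mu)$ is admissible, then Assumption $\mathfrak A'$ holds with $b_0=b-I_m$ and $P_t=\e^{t(B-K)}$. The process \eqref{eq:X} does not explode, has c\`adl\`ag paths, and has the law of the affine process of \cite{CKK22a} with these parameters.
\end{proposition}

The proof is in the appendix. The proposition is not used in the proofs of Section~\ref{sec:affine}.

\subsection{The joint stochastic volatility model}
Let $(S(t))_{t\ge0}$ be a $C_0$-semigroup on $H$, let $\Gamma,\rho\in\cL(\cE,H)$, and let $\sigma\colon\cE^+\to\cL_2(H)$ be Borel with $\|\sigma(z)\|_{\cL_2(H)}^2\le c\|z\|$. Let $W$ be a cylindrical Brownian motion on $H$, independent of $N$. On $\Omega_T$, the mild solution of \eqref{eq:sde} is
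\begin{equation}\label{eq:Y}
Y_T=S(T)y+\int_0^TS(T-s)\big(\Gamma X_s\D s+\sigma(X_s)\D W_s\big)+\sum_{(s,\xi)\in N,\ s\le T}S(T-s)\rho\xi .
\end{equation}
It is well defined by Lemma~\ref{lem:sum} iii) and Proposition~\ref{prop:X}. Given $N$, the stochastic integral is a Wiener integral. We require the instantaneous covariance of $Y$ to be linear in $X$.

\begin{assC}
There is a bounded linear map $C\colon\cE\to\cL(H)$, taking $\cE^+$ into the positive self-adjoint operators, such that $\sigma(X_t)\sigma(X_t)^*=C(X_t)$ almost surely on $\Omega_t$, for every $t$.
\end{assC}

\begin{remark}\label{rem:C}
For $\sigma(z)=z^{1/2}Q^{1/2}$, Assumption $\mathfrak C$ of \cite{CKK22b} is the special case $C(z)=D^{1/2}zD^{1/2}$. Assumption $\mathfrak C'$ holds automatically, for every initial value, in two cases:
\begin{enumerate}
\item $\sigma(z)=D^{1/2}z^{1/2}$ with $D\in\cH^+$, the alternative model of \cite{CKK22b};
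\item $p=1$ and $\sigma(z)=z^{1/2}$.
\end{enumerate}
It cannot simply be dropped. Let $\mathcal A=\Gamma=0$ and $\sigma(z)=z^{1/2}Q^{1/2}$, and let $X\equiv s\,e_0\otimes e_0+t\,e_1\otimes e_1$ be constant, with $e_0,e_1$ orthonormal. Then the variance of $\langle Y_1,e_0+e_1\rangle_H$ contains the term $2\sqrt{st}\,\langle Qe_0,e_1\rangle_H$, which in general is not affine in $(s,t)$.
\end{remark}

\section{The affine transform formula on its maximal domain}\label{sec:affine}
\subsection{The generalised Riccati equations}
For $u=(u_1,u_2)\in H_\MC\times\cE^*_\MC$ put $\beta_t=S^*(t)u_1$ and
\begin{gather*}
f_t(z)=\langle\Gamma z,\beta_t\rangle_H+\tfrac12\langle C(z)\beta_t,\beta_t\rangle_H,\qquad \lambda_t(z)=\langle\rho z,\beta_t\rangle_H,\\
\ell_t(z)=\langle P_tz,u_2\rangle+\int_0^tf_s(P_{t-s}z)\D s .
\end{gather*}
These three functions belong to $\LL_\MC$. The generalised Riccati equations, in mild form, are
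\begin{align}
\psi_t(z)&=\ell_t(z)+\int_0^t\!\int_\Xi\big(\e^{\psi_s(\xi)+\lambda_s(\xi)}-1\big)M(P_{t-s}z,\D\xi)\D s,\label{eq:psi}\\
\Phi_t&=\int_0^t\Big(\psi_s(b_0)+\int_\Xi\big(\e^{\psi_s(\xi)+\lambda_s(\xi)}-1\big)m(\D\xi)\Big)\D s .\label{eq:Phi}
\end{align}
In the setting of \cite{CKK22b}, these are the equations of that article for $-\psi$ and $-\Phi$, after variation of constants.

Set $w(s,z)=(\psi_{T-s}+\lambda_{T-s})(z)$ and $h(s,z)=(\ell_{T-s}+\lambda_{T-s})(z)$. Then \eqref{eq:psi} on $[0,T]$ becomes
\begin{equation}\label{eq:w}
w=h+k(\e^w-1).
\end{equation}
We study \eqref{eq:w} for general $h\in\LL_\MC$ and transfer all terminology to \eqref{eq:psi}.

\begin{definition}\label{def:real}
Let $h\in\LL$. A \emph{solution} of \eqref{eq:w} is a Borel function $w\colon[0,T]\times\cE^+\to(-\infty,\infty]$ that satisfies \eqref{eq:w} at every point and is bounded below by an element of $\LL$. A \emph{supersolution} is defined in the same way, with $\ge$ in \eqref{eq:w}.
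\end{definition}

If $w\ge-g$ with $g\in\LL^+$, then $(\e^w-1)^-\le1\wedge g$. So the integral in \eqref{eq:w} is defined, by \eqref{eq:trunc}. Likewise \eqref{eq:Phi} defines $\Phi_t\in(-\infty,\infty]$.

\begin{proposition}\label{prop:min}
Let $h\in\LL$, and put $w_0=\cR(h-k_11)$ and $w_{n+1}=h+k(\e^{w_n}-1)$.
\begin{enumerate}
\item The $w_n$ increase to a solution $w$ of \eqref{eq:w} that lies below every supersolution. We call $w$ the \emph{minimal solution}.
\item For every $s$, $w(s,\cdot)$ is an extended operator.
\item A solution $\tilde w\in\LL$ is the minimal one if, for some $c$ and all $s,z$,
\[
\int_{\|\xi\|>1}\|\xi\|\,\e^{\tilde w(s,\xi)}M(z,\D\xi)\le c\|z\| .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
i) Use $\e^a-1\ge a$ on small points and $\e^a-1\ge-1$ on large points. For every $w'$ bounded below by an element of $\LL$, this gives
\[
k(\e^{w'}-1)\ge k_0w'-k_11 .
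\]
Since $w_0=h+k_0w_0-k_11$, we get $w_1\ge w_0$. By induction the sequence increases, and by monotone convergence its limit is a solution.

If $\tilde w\ge-g$ is a supersolution, iterating the same inequality gives $\tilde w\ge\sum_{j<n}k_0^j(h-k_11)-k_0^ng$. Hence $\tilde w\ge w_0$ by \eqref{eq:res}, and then $\tilde w\ge w_n$ for all $n$.

ii) By (E1) and \eqref{eq:trunc}, $k((\e^w-1)^-)\in\LL^+$. The function $k((\e^w-1)^+)$ is the increasing limit of the functions $k\big((\e^w-1)^+\wedge j(1\wedge\|\cdot\|^p)\big)\in\LL^+$.

iii) By i), ii) and (E1), the difference $d=\tilde w-w$ lies in $\LL^+$. By convexity $d\le k(\e^{\tilde w}d)$. As $\tilde w$ is bounded on small points, the hypothesis gives $\|d(s,\cdot)\|\le c'\int_s^T\|d(r,\cdot)\|\D r$. Gronwall's lemma shows that $d=0$.
\end{proof}

In the variables of \eqref{eq:psi} the iterates do not depend on $T$. So for real $u$ the minimal solution $\psi$ is defined for all $t\ge0$.

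\begin{definition}\label{def:dom}
Let $h\in\LL_\MC$ and $\bar h\in\LL$ satisfy $\Re h\le\bar h$. Let $\bar w$ be the minimal solution for $\bar h$, and let $G=\{\bar w<\infty\}$. A \emph{dominated solution} is a Borel function $w\colon G\to\MC$ that satisfies \eqref{eq:w} on $G$ and
\[
\Re w\le\bar w,\qquad |w|\le\bar w+g\quad\text{for some }g\in\LL^+ .
\]
\end{definition}

For $v\in G$ we have $k(v,G^c)=0$. The two bounds imply
\begin{equation}\label{eq:abs}
|\e^w-1|\le(\e^{\bar w}-1)^++2(1\wedge|w|)\le3(\e^{\bar w}-1)^++2(1\wedge g),
\end{equation}
so the integral in \eqref{eq:w} converges absolutely on $G$. For $w\in\LL_\MC$ the second bound in the definition is automatic.

For the equation \eqref{eq:psi}, barred objects will always be those that belong to $\Re u$. The condition $\Re h\le\bar h$ then holds, because $\Re f_t(z)=\bar f_t(z)-\frac12\langle C(z)\Im\beta_t,\Im\beta_t\rangle_H$.

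\subsection{The transform formula}
\begin{theorem}\label{thm:main}
Let Assumptions $\mathfrak A'$ and $\mathfrak C'$ hold, let $(Y,X)$ be given by \eqref{eq:X} and \eqref{eq:Y}, and let $T\ge0$.
\begin{enumerate}
\item Let $u\in H\times\cE^*$, let $\psi$ be the minimal solution of \eqref{eq:psi}, and define $\Phi$ by \eqref{eq:Phi}. Then, in $(0,\infty]$,
\begin{equation}\label{eq:main}
\ME\big[\e^{\langle Y_T,u_1\rangle_H+\langle X_T,u_2\rangle};\Omega_T\big]=\e^{\Phi_T+\langle y,S^*(T)u_1\rangle_H+\psi_T(x)} .
\end{equation}
\item Let $u\in H_\MC\times\cE^*_\MC$. Then \eqref{eq:psi} has exactly one dominated solution $\psi$. The expectation in \eqref{eq:main} converges absolutely if and only if
\[
\bar\Phi_T+\bar\psi_T(x)<\infty .
\]
In that case the integrals defining $\Phi_T$ converge absolutely, and \eqref{eq:main} holds.
\end{enumerate}
\end{theorem}

For the parameters of \cite{CKK22b} we have $\MP(\Omega_T)=1$, and \eqref{eq:main} is \eqref{eq:intro}. We record some immediate consequences of the theorem and Proposition~\ref{prop:min} i).

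\begin{corollary}\label{cor:main}
Let the assumptions of Theorem~\ref{thm:main} hold.
\begin{enumerate}
\item The transform \eqref{eq:main} exists at $u$ if and only if \eqref{eq:psi} for $\Re u$ has a supersolution $\tilde\psi$ with $\tilde\Phi_T+\tilde\psi_T(x)<\infty$.
\item The transform has no zeros on its domain.
\item $\MP(\Omega_T)=1$ if and only if the minimal solution for $u=0$ satisfies $\Phi_T+\psi_T(x)=0$.
\end{enumerate}
\end{corollary}

The theorem will follow from a statement about $N$ alone. We use Campbell's formula (see, e.g., \cite{LP17}) in the following form. If $(\zeta_i)$ are the values of a function $\zeta$ at the points of a Poisson process with $\sigma$-finite intensity $\Pi$, then
\begin{equation}\label{eq:camp}
\ME\prod_i\zeta_i=\exp\Pi(\zeta-1).
\end{equation}
This holds for complex $\zeta$ with $\Pi(|\zeta-1|)<\infty$. It also holds in $(0,\infty]$ for $\zeta\ge0$ with $\Pi((1-\zeta)^+)<\infty$, where $0\cdot\infty=0$. For finite $\Pi$ it is a direct computation. The complex case follows by dominated convergence, with majorant $\prod_i(1+|\zeta_i-1|)$. The nonnegative case follows by monotone convergence, applied to the independent products over $\{\zeta\ge1\}$ and $\{\zeta<1\}$.

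\begin{proposition}\label{prop:core}
Let $h,\bar h,\bar w,G$ be as in Definition~\ref{def:dom}. Then \eqref{eq:w} has exactly one dominated solution $w$. For every root intensity $\pi$,
\[
\ME[\e^{N(\bar h)};\Omega_T]=\exp\pi(\e^{\bar w}-1),
\]
and if this is finite, then $\pi(|\e^w-1|)<\infty$ and $\ME[\e^{N(h)};\Omega_T]=\exp\pi(\e^w-1)$.
\end{proposition}

\begin{proof}
For a point $v$ define, under $\MP_v$,
\[
\zeta_v=\e^{h(v)+N(h)}\one_{\Omega_T},\qquad\bar\zeta_v=\e^{\bar h(v)+N(\bar h)}\one_{\Omega_T},\qquad\bar U(v)=\ME_v\bar\zeta_v .
\]
Choose $g\in\LL^+$ with $|h|,|\bar h|\le g$, and put $\gamma=\cR(g+k_11)\in\LL^+$.

\emph{Step 1: two estimates.} We claim that
\begin{equation}\label{eq:key}
\ME_v(1-\bar\zeta_v)^+\le1\wedge\gamma(v),\qquad \ME_v|\zeta_v-1|\le\bar U(v)-1+3(1\wedge\gamma(v)).
\end{equation}
Let $a\in\MC$ and $\bar a\in\mathbb R$ satisfy $\Re a\le\bar a$ and $|a|,|\bar a|\le r$. Then $(1-\e^{\bar a})^+\le r$, and
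\[
|\e^a-1|\le|\e^{\Re a}-1|+|\Im a|\le(\e^{\bar a}-1)^++2r\le\e^{\bar a}-1+3r .
\]
On $O$ we apply this with $r=g(v)+N(g)$. Everywhere we have $(1-\bar\zeta_v)^+\le1$ and $|\zeta_v-1|\le\bar\zeta_v-1+2$. Now \eqref{eq:key} follows from Lemma~\ref{lem:sum} ii).

\emph{Step 2: branching.} The points $v_i$ of $N_1$, marked with their families of descendants, form a Poisson process. The number of $v_i$ that are large or have a large descendant has mean at most $\pi_1(1)+\pi_0(\gamma)<\infty$. So, almost surely, $\Omega_T$ occurs if and only if every family contains finitely many large points. On $\Omega_T$ the series $N(h)$ converges absolutely. Hence $\e^{N(h)}\one_{\Omega_T}=\prod_i\zeta_{v_i}$, and likewise for $\bar h$. By \eqref{eq:camp} and \eqref{eq:key},
\begin{equation}\label{eq:br}
\ME[\e^{N(\bar h)};\Omega_T]=\exp\pi(\bar U-1).
\end{equation}
If this is finite, then $U(v):=\ME_v\zeta_v$ exists for $\pi$-almost every $v$. In the same way we then get $\pi(|U-1|)<\infty$ and
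\begin{equation}\label{eq:brc}
\ME[\e^{N(h)};\Omega_T]=\exp\pi(U-1).
\end{equation}

\emph{Step 3: $\bar U=\e^{\bar w}$.} Put $w^*=\bar h+k(\bar U-1)$. Taking $\pi=k(v,\cdot)$ in \eqref{eq:br} gives $\bar U=\e^{w^*}$. By \eqref{eq:key} we have $w^*\ge\bar h-k(1\wedge\gamma)$. So $w^*$ is a solution in the sense of Definition~\ref{def:real}, and $w^*\ge\bar w$.

For the converse define, under $\MP_v$,
\[
\bar Z_n=\exp\Big(\bar h(v)+\sum_{j<n}N_j(\bar h)+N_n(\bar w)\Big),\qquad n\ge1 .
\]
By \eqref{eq:camp}, Lemma~\ref{lem:sum} i) and \eqref{eq:w},
\begin{equation}\label{eq:mart}
\ME_v\big[\e^{N_{n+1}(\bar w)}\,\big|\,N_1,\dots,N_n\big]=\e^{N_n(k(\e^{\bar w}-1))}=\e^{N_n(\bar w-\bar h)} .
\end{equation}
Hence $\ME_v\bar Z_n=\ME_v\bar Z_1=\e^{\bar w(v)}$. On $\Omega_T$ we have $N_n(g')\to0$ for each $g'\in\LL^+$, and $\bar w\ge-g'$ for one such $g'$. Therefore $\liminf_n\bar Z_n\ge\bar\zeta_v$. Fatou's lemma gives $\bar U\le\e^{\bar w}$, so $\bar U=\e^{\bar w}$.

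For $v\in G$ we obtain more. By dominated convergence $\ME_v(\bar\zeta_v-\bar Z_n)^+\to0$, and $\bar Z_n$ and $\bar\zeta_v$ have the same finite mean. Thus
\begin{equation}\label{eq:L1}
\bar Z_n\to\bar\zeta_v\quad\text{in }L^1(\MP_v).
\end{equation}
In particular, in probability, $N_n(\bar w)\to0$ on $\Omega_T$ and $\bar Z_n\to0$ off $\Omega_T$.

\emph{Step 4: existence of a dominated solution.} On $G$ define $w=h+k(U-1)$. By \eqref{eq:brc} with $\pi=k(v,\cdot)$ we have $U=\e^w$, so $w$ satisfies \eqref{eq:w}. From $|U|\le\bar U$ we get $\Re w\le\bar w$. By \eqref{eq:key},
\[
|w|\le|h|+k(\bar U-1)+3k(1\wedge\gamma)\le\bar w+2g+3k(1\wedge\gamma).
\]
In view of \eqref{eq:trunc}, $w$ is a dominated solution. The two formulas of the proposition are now \eqref{eq:br} and \eqref{eq:brc}.

\emph{Step 5: uniqueness.} Let $\tilde w$ be a dominated solution with $|\tilde w|\le\bar w+g'$, and let $v\in G$. Under $\MP_v$ all points lie in $G$ almost surely. Define $Z_n$ as $\bar Z_n$, with $(h,\tilde w)$ in place of $(\bar h,\bar w)$. Then $|Z_n|\le\bar Z_n$.

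By \eqref{eq:abs}, $k|\e^{\tilde w}-1|\le3\bar w+g''$ for some $g''\in\LL^+$, and $N_n(3\bar w+g'')<\infty$ almost surely. So the complex case of \eqref{eq:camp} gives the analogue of \eqref{eq:mart}, and $\ME_vZ_n=\e^{\tilde w(v)}$.

On $\Omega_T$ we have $|N_n(\tilde w)|\le N_n(\bar w)+N_n(g')\to0$ in probability. Off $\Omega_T$ we have $|Z_n|\le\bar Z_n\to0$ in probability. Hence $Z_n\to\zeta_v$ in probability. By \eqref{eq:L1} the sequence is uniformly integrable, so $\e^{\tilde w}=U$ on $G$. Finally, $\tilde w=h+k(U-1)=w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $N$, and on $\Omega_T$, the stochastic integral in \eqref{eq:Y} is centred Gaussian with covariance $\int_0^TS(T-s)C(X_s)S^*(T-s)\D s$. So, on $\Omega_T$, the conditional expectation of $\e^{\langle Y_T,u_1\rangle_H+\langle X_T,u_2\rangle}$ given $N$ is the exponential of
\[
\langle y,\beta_T\rangle_H+\langle X_T,u_2\rangle+\int_0^Tf_{T-r}(X_r)\D r+\sum_{(s,\xi)\in N,\ s\le T}\lambda_{T-s}(\xi).
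\]
Insert \eqref{eq:X} and exchange the sum with the time integral. Lemma~\ref{lem:sum} i) permits this, since $(s,z)\mapsto\int_s^T|f_{T-r}(P_{r-s}z)|\D r$ is majorised by an element of $\LL^+$. The exponent becomes
\[
\langle y,\beta_T\rangle_H+\ell_T(x)+\int_0^T\ell_s(b_0)\D s+N(h).
\]
On the other hand, \eqref{eq:psi}, \eqref{eq:Phi} and the definition of $\nu$ give
\[
\Phi_T+\psi_T(x)=\ell_T(x)+\int_0^T\ell_s(b_0)\D s+\nu(\e^w-1).
\]
For real $u$ this identity holds in $(-\infty,\infty]$. For complex $u$ it holds, with absolutely convergent integrals, as soon as $\nu(|\e^w-1|)<\infty$.

Proposition~\ref{prop:core} with $\pi=\nu$ now proves i). Applied to $\Re u$, part i) gives the criterion for absolute convergence in ii). When the criterion is met we may condition on $N$, and Proposition~\ref{prop:core} proves the rest of ii).
\end{proof}

\subsection{Operator-valued solutions}
We next determine when the extended operators are ordinary ones. The result covers all parameters of \cite{CKK22b}.

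\begin{theorem}\label{thm:bounded}
Let Assumption $\mathfrak A'$ hold with $P_t=\e^{tB_0}$, $B_0\in\cL(\cE)$. Let $u\in H_\MC\times\cE^*_\MC$, and let $\bar\psi$ be the minimal solution for $\Re u$. The following are equivalent:
\begin{enumerate}
\item the set $\{x\colon\bar\psi_T(x)<\infty\}$ is not meagre in $\cE^+$;
\item $\bar\psi_T(x)<\infty$ for all $x\in\cE^+$;
\item equation \eqref{eq:psi} for $\Re u$ has a bounded $\cE^*$-valued solution on $[0,T]$.
\end{enumerate}
In this case $\bar\psi\in\LL$, the dominated solution $\psi$ lies in $\LL_\MC$, and for $t\le T$ and $x\in\cE^+$,
\begin{equation}\label{eq:ode}
\psi_t(x)=\langle x,u_2\rangle+\int_0^t\Big(\psi_s(B_0x)+f_s(x)+\int_\Xi\big(\e^{\psi_s(\xi)+\lambda_s(\xi)}-1\big)M(x,\D\xi)\Big)\D s .
\end{equation}
\end{theorem}

\begin{proof}
Minimality gives iii)$\Rightarrow$ii), and Baire's theorem gives ii)$\Rightarrow$i).

Assume i). Adding an element of $\cE^*$ to $\bar\psi_T$, we obtain a nonnegative extended operator $q$. One of the closed sets $\{q\le j\}$ contains a relative neighbourhood of some $x_0\in\cE^+$. Then $q(x)\le q(x_0+x)\le j$ for all $x\in\cE^+$ of small norm, and ii) follows by homogeneity.

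Assume ii), and put $r_s(x)=\int(\e^{\bar\psi_s(\xi)+\bar\lambda_s(\xi)}-1)^+M(x,\D\xi)$. This function is additive and nonnegative, hence increasing in $x$. By ii) and (E1),
\[
\int_0^Tr_s(P_{T-s}x)\D s\le c\|x\| .
\]
For $x\in\cE^+$ define $x^\sharp=\sum_{j\ge0}T^j|B_0^jx|/j!$. Then $\|x^\sharp\|\le\e^{T\|B_0\|}\|x\|$, and $\e^{\tau B_0}x\le x^\sharp$ whenever $|\tau|\le T$. For $\tau\in[0,T]$ we thus have both $x\le P_\tau x^\sharp$ and $P_\tau x\le x^\sharp$. The first inequality gives $\int_0^Tr_s(x)\D s\le c'\|x\|$. The second then gives $\int_0^tr_s(P_{t-s}x)\D s\le c''\|x\|$, uniformly in $t\le T$. Hence $\bar\psi\in\LL$, which proves iii).

The dominated solution is additive and homogeneous in $x$ by \eqref{eq:psi}, and it is majorised in $\LL^+$. So $\psi\in\LL_\MC$. To obtain \eqref{eq:ode}, insert $P_{t-s}x=x+\int_s^tP_{\tau-s}B_0x\D\tau$ into \eqref{eq:psi}, split $B_0x$ into its positive and negative parts, and apply Fubini's theorem. The bounds above and \eqref{eq:abs} justify this step.
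\end{proof}

\section{Examples}\label{sec:examples}
Fix an orthonormal basis $(e_n)_{n\ge0}$ of $H$, and write $z_n=e_n\otimes e_n$ and $x_n=\langle x,z_n\rangle$. In the first two examples $p=2$, $b_0=0$, $m=0$, $P_t=I$, $S(t)=I$ and $\Gamma=\rho=0$. We take $\sigma(z)=z^{1/2}Q^{1/2}$, where $Q$ is positive, diagonal and of trace class, with $Qe_0=e_0$. For diagonal $x$ the process $X$ stays diagonal. Both examples then satisfy all hypotheses of \cite{CKK22b}, with $B=K$ and $D=Q$.

\subsection{Blow-up without moment explosion}\label{sec:ex1}
Let
\[
M(x,\cdot)=\sum_{n\ge0}2^{-n}x_{n+1}\,\delta_{z_n},\qquad u=(2e_0,0).
\]
The jumps have norm one and finite activity, and the Riccati vector field is entire on $\cH_\MC$. Evaluating \eqref{eq:psi} successively at $z_0,z_1,\dots$ shows that its only solution is $\psi_t(x)=\sum_na_n(t)x_n$, where
\[
a_0(t)=2t,\qquad a_{n+1}(t)=2^{-n}\int_0^t\big(\e^{a_n(s)}-1\big)\D s .
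\]
Each $a_n$ is finite and increasing on $[0,\infty)$.

Let $t_0=1$ and $t_{n+1}=t_n+2^{-n}$, so that $t_n<3$. We claim that $a_n(t_n)\ge2n+2$. This is true for $n=0$, and inductively
\[
a_{n+1}(t_{n+1})\ge4^{-n}(\e^{2n+2}-1)\ge6\,(7/4)^n\ge2n+4 .
\]
Hence $\psi_3$ is unbounded, and there is no $\cH$-valued solution on $[0,3]$. Nevertheless, the injective operator $x=\sum_n2^{-n}(1+a_n(n))^{-1}z_n$ satisfies $\psi_t(x)<\infty$ for all $t$. For this initial value, Theorem~\ref{thm:main} gives
\[
\ME\big[\e^{2\langle Y_t,e_0\rangle_H}\big]=\exp\Big(2\langle y,e_0\rangle_H+\sum_na_n(t)x_n\Big)<\infty\qquad\text{for all }t\ge0 .
\]
So the sufficient condition of \cite{HKK25} is not necessary, even for bounded jumps and injective initial covariance.

\subsection{Moment strips that depend on the initial covariance}
Let $q_n\in\cH^+$, $n\ge1$, be arbitrary operators with $q_ne_0=0$. Choose $c_n>1$ such that $\sum_nc_n^2\|q_n\|/(\e^{c_n}-1)<\infty$, and put
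\[
M(x,\cdot)=\sum_{n\ge1}\frac{\langle x,q_n\rangle}{\e^{c_n}-1}\,\delta_{c_nz_0},\qquad u=(0,\theta z_0).
\]
Since $M(z_0,\cdot)=0$, equation \eqref{eq:psi} has the explicit solution
\[
\psi_t(x)=\theta x_0+t\sum_{n\ge1}\frac{\e^{\theta c_n}-1}{\e^{c_n}-1}\langle x,q_n\rangle .
\]
For $\theta=1$ this is $z_0+t\sum_nq_n$. Thus every nonnegative extended operator on $e_0^\perp$ occurs as a block of a minimal solution.

Now take $q_n=z_n$, $c_n=n+1$ and $t>0$. Then $\psi_t\in\cH_\MC$ if and only if $\Re\theta<1$. For $\alpha>0$ and diagonal $x$ with $x_n=\e^{-\alpha n}$, the transform exists exactly for $\Re\theta<1+\alpha$. For $x_n=(n+1)^{-2}\e^{-\alpha n}$ it exists exactly for $\Re\theta\le1+\alpha$, and \eqref{eq:main} holds on the boundary line too. In finite dimensions, by contrast, the domain is the same for all interior initial values \cite[Theorem 2.14]{KM15}.

\subsection{A trace class model driven by white noise}
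Let $p=1$ and $\sigma(z)=z^{1/2}$. Let $P_tz=V(t)zV(t)^*$ for any $C_0$-semigroup $V$ on $H$, for instance the shift on the Filipovi\'c space. Let $M(x,\D\xi)=\Tr(xJ)\,n(\D\xi)$, where $J\in\cL(H)$ is positive and self-adjoint, and where $m$ and $n$ integrate $1\wedge\|\xi\|$. Then Assumptions $\mathfrak A'$ and $\mathfrak C'$ hold, with $C(z)=z$, for all $b_0,x\in\cE^+$. Theorem~\ref{thm:main} therefore applies without any commutativity or moment condition. Corollary~\ref{cor:main} iii) decides whether the model explodes.

\section{Conclusion and Outlook}
For the models considered here, the affine transform formula holds exactly where its left-hand side exists, provided that the Riccati equation is read in the class of extended operators.

Some restrictions remain. For the coloured noise $X_t^{1/2}\D W^Q_t$ we still need the covariance of $Y$ to be linear along $X$ (Remark~\ref{rem:C}). For unbounded drift we make no claim about the path regularity of $X$, and we have not proved an analogue of Theorem~\ref{thm:bounded}. The method also uses that $X$ has no diffusion part, so it does not cover Wishart-type variance processes.

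\appendix
\section{Proof of Proposition~\ref{prop:CKK}}
\emph{Integrability of the small jumps.} We adapt the argument by which Mayerhofer \cite{May12} showed that matrix-valued affine processes have jumps of finite variation. See \cite{Kar23} for finite-rank projections in the present setting. For $u,x\in\cH^+$ put $j(u,x)=\int_{\|\xi\|\le1}\langle\xi,u\rangle M(x,\D\xi)$. By \eqref{eq:adm}, $j(u,x)\le\|B\|\|u\|\|x\|$ whenever $\langle u,x\rangle=0$. We claim that
\begin{equation}\label{eq:j}
j(u,x)\le6\|B\|\|u\|\|x\|\qquad\text{for all }u,x\in\cH^+ .
\end{equation}
By monotone convergence we may assume that $u$ and $x$ have ranges in a finite-dimensional space $H_0$. Let $V\colon H_0\to H_0^\perp$ be an isometry. For positive semidefinite quadratic forms $\alpha,\kappa$ and vectors $a,a',c,c'$ we have
\begin{align*}
2\alpha(a)\kappa(c)\le{}&\alpha(a+a')\kappa(c-c')+\alpha(a-a')\kappa(c+c')\\
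&+2\alpha(a)\kappa(c')+2\alpha(a')\kappa(c).
\end{align*}
This follows by expanding and using $2|\alpha(a,a')\kappa(c,c')|\le\alpha(a)\kappa(c')+\alpha(a')\kappa(c)$.

The compression of $\mu$ to $H_0\oplus VH_0$ has a positive semidefinite density with respect to its trace. Let $\kappa$ be the form of this density at $\xi$, and let $\alpha$ be the form of $\xi$. Write $u=\sum_ia_i\otimes a_i$ and $x=\sum_lc_l\otimes c_l$. Apply the inequality to $(a_i,Va_i,c_l,Vc_l)$, sum over $i,l$, and integrate. With $u_\pm=(I\pm V)u(I\pm V)^*$, $u'=VuV^*$, and the same notation for $x$, we obtain
\[
2j(u,x)\le j(u_+,x_-)+j(u_-,x_+)+2j(u,x')+2j(u',x).
\]
All four pairs on the right are orthogonal, and $\|u_\pm\|=2\|u\|$, $\|x_\pm\|=2\|x\|$. This proves \eqref{eq:j}. Hence Assumption $\mathfrak A'$ ii) holds and $K$ is defined.

\emph{Positivity of the flow.} By \eqref{eq:adm}, $B_0=B-K$ satisfies $\langle B_0x,u\rangle\ge0$ for orthogonal $x,u\in\cH^+$. Let $z_t=\e^{tB_0}x$ with $x\in\cH^+$, and write $z_t=z_t^+-z_t^-$. The squared distance $\|z_t^-\|^2$ from $z_t$ to $\cH^+$ has derivative
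\[
-2\langle B_0z_t,z_t^-\rangle\le2\|B_0\|\|z_t^-\|^2 .
\]
So $z_t^-=0$ for all $t\ge0$, and Assumption $\mathfrak A'$ holds.

\emph{Non-explosion and paths.} We have $\int_{\|\xi\|>1}\|\xi\|M(x,\D\xi)\le\|\mu(\Xi)\|\|x\|$, and $m$ has a second moment. So the bound \eqref{eq:res} holds for $k$ in place of $k_0$, and $\nu$ is bounded on $\LL$. The expected number of large points is therefore $\nu_1(1)+\nu(\sum_nk^nk_11)<\infty$, and $\MP(\Omega_T)=1$.

As in Proposition~\ref{prop:X}, now with $\Theta=I$, the series $L_T=\sum_{(s,\xi)\in N,\,s\le T}\xi$ converges almost surely. By (E2) its tails dominate those of $L_t$ for $t\le T$. So $L$ is a uniform limit of step functions, hence c\`adl\`ag. The series in \eqref{eq:X} equals $L_t+\int_0^tB_0P_{t-s}L_s\D s$, so $X$ is c\`adl\`ag as well. This recovers the path regularity proved in \cite{Kar23}.

\emph{Identification.} By \cite[Theorem 2.8]{CKK22a}, the affine process of that article is a Markov process whose Laplace transform at time $t$ and argument $u\in\cH^+$ is $\exp(-\phi(t)-\langle x,\vartheta(t)\rangle)$. Here $\vartheta$ is continuously differentiable with values in $\cH^+$, $\vartheta(0)=u$ and $\phi(0)=0$. In view of \eqref{eq:j}, the equations for $\phi$ and $\vartheta$ read
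\begin{align*}
\phi'&=\langle b_0,\vartheta\rangle+\int_\Xi\big(1-\e^{-\langle\xi,\vartheta\rangle}\big)m(\D\xi),\\
\langle z,\vartheta'\rangle&=\langle B_0z,\vartheta\rangle+\int_\Xi\big(1-\e^{-\langle\xi,\vartheta\rangle}\big)M(z,\D\xi),\qquad z\in\cH^+ .
\end{align*}
By variation of constants, $-\vartheta$ is a bounded nonpositive solution of \eqref{eq:psi} for the argument $(0,-u)$. It is minimal by Proposition~\ref{prop:min} iii). Theorem~\ref{thm:main}, applied with $\sigma=0$, shows that the transition kernels of the two Markov processes have the same Laplace transforms. Hence the processes have the same law. \qed

\end{document}
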